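# Ubiquity and better-quasi-ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected countable graph with finitely many ends is ubiquitous as a minor if and only if the finite graphs are better-quasi-ordered by minors. Without the restriction on the ends, ubiquity is equivalent to Thomas's conjecture that the countable graphs are well-quasi-ordered. For edge-disjoint minors, ubiquity fails already for a double ray with a finite graph attached.

## 1. Introduction

When do arbitrarily many copies of a structure force infinitely many? Halin [12] showed that they do for disjoint rays. Kurkofka [15] showed that they do not for edge-disjoint order-compatible paths. The central case is that of minors. Call a graph $G$ *ubiquitous* if every graph that contains $n$ disjoint $G$ minors for every $n$ contains infinitely many.

Andreae [1] turned an antichain of uncountable graphs into an uncountable graph that is not ubiquitous. His conjecture that all connected locally finite graphs are ubiquitous is open [13], and Carmesin [8] showed that connectedness is needed. The conjecture holds for finite tree-width, for finitely many ends all of finite degree, and for graphs with no linear end [2, 6, 7]. With infinite degrees allowed, only special classes have been settled, such as connected minors of the half-grid and dominated rays [6]. No connected countable counterexample is known.

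Well-quasi-ordering is a tool in several of these proofs. Our aim is to show that, for countable graphs, it is the whole problem. The Graph Minor Theorem left two well-known conjectures open: that the finite graphs are better-quasi-ordered by minors, and Thomas's conjecture [18] that the countable graphs are well-quasi-ordered. Each of them is a ubiquity statement.

**Theorem 1.** *The following are equivalent:*

1. *the finite graphs are better-quasi-ordered by the minor relation;*
2. *every connected countable graph with finitely many ends is ubiquitous;*
3. *every connected countable one-ended graph is ubiquitous.*

**Theorem 2.** *Every connected countable graph is ubiquitous if and only if the countable graphs are well-quasi-ordered by the minor relation.*

We do not decide either conjecture.

### Applications

By Theorem 2, any connected countable graph that is not ubiquitous, and so any counterexample to Andreae's conjecture, would refute Thomas's conjecture. By Theorem 1, even the one-ended countable case cannot be proved without settling a long-standing problem about finite graphs.

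Our proof rests on the fact that a connected minor which reaches an end can be bypassed by other minors. This fails for edge-disjoint minors. Double rays are ubiquitous with respect to edge-disjointness [4], but a small change destroys this.

**Theorem 3.** *There is a connected locally finite graph $G$, obtained from a double ray by attaching a finite graph, such that some graph contains $n$ edge-disjoint $G$ minors for every $n$ but not infinitely many.*

Concentrating the minors at one end and linking families of rays are ideas of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen [5, 6, 7]. We obtain a form of their classification of thick ends from a theorem on permutation groups [3]. The planar structure in Section 5 is what [10] leads one to expect. Marked minors of rayless graphs were studied in [11], and Theorem 3 adapts Carmesin's example.

Sections 2 and 3 derive a counterexample from a failure of well-quasi-ordering. Sections 4 to 6 prove the converse, and Section 7 proves Theorem 3.

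## 2. Marking vertices

Our notation follows [9]. Branch sets may be infinite. A *model* of $G$ consists of connected branch sets and one edge for each edge of $G$. A model of a 2-connected graph remains a model when restricted to a suitable block of the host.

Throughout, $\mathcal Q$ is either the class of connected countable graphs or the class of connected countable rayless graphs. Adding a vertex adjacent to all others preserves and reflects the minor relation, so connectedness does not affect whether $\mathcal Q$ is well-quasi-ordered. Better-quasi-ordering enters only through the following result.

**Theorem 2.1** (Georgakopoulos [11]). *The finite graphs are better-quasi-ordered by minors if and only if the countable rayless graphs are well-quasi-ordered by minors.*

A *marked graph* $(Q,U)$ is a graph with a finite vertex set $U$. Write $(Q,U)\preccurlyeq(Q',U')$ if $Q'$ contains a model of $Q$ in which the branch set of each $u\in U$ meets $U'$.

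**Lemma 2.2.** *Let $(Q_i,U_i)$, $i\in\mathbb N$, be marked graphs with $Q_i\in\mathcal Q$ and without a $K^{\aleph_0}$ minor. There are graphs $Q_i^*\in\mathcal Q$ such that $Q_i^*\preccurlyeq Q_j^*$ implies $(Q_i,U_i)\preccurlyeq(Q_j,U_j)$.*

*Proof.* Let $\Theta$ be the disjoint union of the $Q_i$. The trees $T\subseteq\mathbb N^{<\omega}$ whose comparability graph is a minor of $\Theta$ form an analytic set, and all of them are well-founded. The set of all well-founded trees is not analytic [14]. Hence some connected countable rayless graph $Z$ is not a minor of $\Theta$.

Schmidt's rank of rayless graphs is monotone under minors, and every infinite rayless graph has a finite vertex set whose deletion leaves components of smaller rank (see [11]). So a rayless graph of the same rank as $Z$ contains only boundedly many disjoint $Z$ minors. Let $k$ be such a bound for $Z$ itself. Form $Y$ from $k+1$ disjoint copies of $Z$ by adding two vertices adjacent to all others. Then $Y$ is 2-connected and is a minor of neither $Z$ nor $\Theta$. It has the rank of $Z$, so let $k'$ be such a bound for $Y$.

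Form $Q_i^*$ by joining each vertex of $Q_i$ by bridges to $k'+2$ new copies of $Z$, and each marked vertex to a new copy of $Y$. Consider a model of $Q_i^*$ in $Q_j^*$. If the branch set of a vertex of $Q_i$ lay in one of the new copies, then so would all but one of its $k'+2$ models of $Z$, which is impossible. So these branch sets meet $Q_j$, and they restrict to a model of $Q_i$ in $Q_j$.

For $u\in U_i$, the attached model of $Y$ must meet a new copy of $Y$ in $Q_j^*$. Adding it to the branch set of $u$ before restricting makes that branch set meet $U_j$. ∎

**Corollary 2.3.** *If $\mathcal Q$ is well-quasi-ordered, then so are the marked graphs in $\mathcal Q$ without a $K^{\aleph_0}$ minor. Otherwise $\mathcal Q$ contains an infinite antichain.*

*Proof.* The first statement is immediate. In a bad sequence, only the first term can have a $K^{\aleph_0}$ minor. Pass to a subsequence without it in which $|Q_i|\ge i$, and mark $i$ vertices of $Q_i$. These marked graphs form an antichain, and hence so do the $Q_i^*$. ∎

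## 3. Finding a counterexample in an antichain

Suppose some vertices of a graph carry positive integers as *labels*, possibly more than one. A ray is *rainbow* if it passes through distinct vertices labelled $1,2,\dots$ in this order. A *chain* is a sequence $V_2,V_3,\dots$ of disjoint connected vertex sets such that $V_i$ contains a vertex labelled $i$ and is adjacent to $V_{i+1}$.

**Lemma 3.1.** *Some countable labelled planar graph contains $n$ disjoint rainbow rays for every $n$, but not infinitely many disjoint chains.*

*Proof.* For every $n$ we shall draw $n$ disjoint rainbow rays in $[0,1]\times[0,\infty)$, the *lanes* of *layer* $n$. Let $L_j$ be the number of lanes in layers $1,\dots,j$, and put $c_j=4L_j^2+1$.

*Intervals.* We divide the labels into intervals, each with a *generation* $j$ and a *level* at most $j$. An interval of generation $j$ consists of $c_j+1$ *checkpoints* separated by $c_j$ *gaps*, each gap having $L_j(c_{j+1}+1)$ labels. Call a lane *low* for an interval if its layer is at most the level of that interval.

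Generation $j$ has one *root*, of level $j$. For every interval $I$ of generation $j$, every lane $b$ that is low for $I$ and every gap $g$ of $I$, generation $j+1$ has a *child* $I(b,g)$, whose level is the layer of $b$. There are no other intervals. Order the intervals by generation and then by level, keeping the children of each pair $(I,b)$ together.

*Sites.* Cut the strip into boxes, one for each generation, with a starting box below each of them. For every $I$ of generation $j$ and every lane $b$ low for $I$, choose a polygonal disc $D(I,b)$ inside box $j$, all these discs being disjoint. In $D(I,b)$ place the following labelled points, or *sites*.

- Lane $b$ gets one site for each label in $I$.
- Each lane in a layer that is higher than that of $b$ and at most $j$ gets one site for each label in each child $I(b,g)$.

Sites of the second kind that belong to checkpoints of $I(b,g)$ are placed on distinct sites that $b$ has for the gap $g$. There is room for this. All other sites are distinct. No point is used twice by one layer.

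In box $j\ge n$, each lane of layer $n$ has sites for the intervals of generation $j$ and level at least $n$, and for those of generation $j+1$ and level less than $n$. For $j=n,n+1,\dots$ these ranges of labels follow one another, beginning with the root of generation $n$. Each lane of layer $n$ receives *outer* sites for all earlier labels, on its own segment of the left side of the $n$th starting box.

*Drawing.* The lanes of layer $n$ begin along these segments and run disjointly to the top of their starting box. In each box $j\ge n$ they are to pass through their sites in the order of the labels, crossing each disc at most once. They visit their common discs in the same order, so this can be done disjointly: place discs and points suitably on $n$ parallel segments, and apply a piecewise linear homeomorphism of the box that fixes its boundary. In later starting boxes the lanes run straight up.

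The union of all lanes is a plane graph with finitely many vertices in each box. We include among its vertices the sites and the points where lanes cross the boundary of a disc.

*No infinite family.* Suppose there are infinitely many disjoint chains. By planarity, at most one of them meets the left side infinitely often; discard it. Take another chain $(V_i)$, and choose $m$ so that $V_i$ contains a non-outer site labelled $i$ for every label $i$ of generation at least $m$.

Call an interval $I$ of generation at least $m$ *blocked* if its level is at most $m$ and every non-outer site for a checkpoint of $I$ lies in a disc $D(I,b)$ or in some $V_i$ with $i\notin I$. The root of generation $m$ is blocked.

Let $I$ be blocked and of generation $j$. Its discs have at most $2L_j^2$ vertices on their boundaries. For each gap, form the union of the sets $V_i$ from the checkpoint before it to the checkpoint after it. Every vertex lies in at most two of these $c_j$ connected sets. So the set for some gap $g$ avoids all these boundaries. It meets a disc $D(I,b)$ and therefore lies inside it. It must then contain all the sites of $b$ for $g$, so $I(b,g)$ is blocked.

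Thus there are arbitrarily late blocked intervals. For a checkpoint $i$ of such an interval, at most $L_m$ of the chains can have a non-outer site labelled $i$ in their $i$th set. But any $L_m+1$ of our chains all have one when $i$ is large. ∎

**Lemma 3.2.** *If $\mathcal Q$ contains an infinite antichain, then some graph obtained from a ray by attaching a member of $\mathcal Q$ at each vertex is not ubiquitous.*

*Proof.* Let $A_1,A_2,\dots$ be the antichain. Form $B_i$ by joining $A_i$ to a $K^5$ by a bridge, and let its *root* be a vertex of the $K^5$ not on the bridge. Let $G$ be a ray $v_1v_2\dots$ with $B_i$ attached by its root at $v_i$. Form $\Gamma$ from the graph of Lemma 3.1 by attaching a copy of $B_i$ at every vertex labelled $i$. Then $\Gamma$ has $n$ disjoint $G$ minors for every $n$. It suffices to show that every model of $G$ contains a chain.

Let $V_i$ be the branch set of $v_i$. The $K^5$ of $B_i$ is modelled in a block of an attached copy $B$ of some $B_j$, with root $s$ say. The model of $G-(B_i-v_i)$ meets $B$. It is not contained in $B$, since otherwise infinitely many $A_k$ would be minors of $A_j$. So it contains $s$, and the model of $B_i-v_i$ lies in $B-s$.

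If our block is the $K^5$ of $B$, the model of $A_i$ avoids it and so lies in $A_j$. Otherwise the model of $G-(B_i-v_i)$ contains both ends of the bridge of $B$, and again the model of $A_i$ lies in $A_j$. Hence $j=i$.

For $i\ge2$, the models of both components of $G-B_i$ therefore have vertices outside $B$. Both are adjacent to $V_i$, and they cannot both contain $s$. So $s\in V_i$. The sets $V_2,V_3,\dots$, restricted to the planar graph, form a chain. ∎

## 4. Rays and tiles

In this section and the next, $\Gamma$ is a countable graph without a $K^{\aleph_0}$ minor, and $\varepsilon$ is an undominated end of $\Gamma$ containing infinitely many disjoint rays.

A vertex set or subgraph is *bounded* if it misses $C(Y,\varepsilon)$ for some finite $Y$. Fix bounded sets $X_1\subseteq X_2\subseteq\dots$ such that every bounded set lies in one of them. Since $\varepsilon$ is undominated, neighbourhoods of bounded sets are bounded, and every unbounded connected subgraph contains an $\varepsilon$-ray.

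A set *separates $A$ from $\varepsilon$* in a subgraph if it meets all its $\varepsilon$-rays starting in $A$. For bounded $A$, what can then be reached from $A$ while avoiding the separator is bounded. Moreover, the least size of such a separator equals the largest number of disjoint $\varepsilon$-rays from $A$. This form of Menger's theorem follows by linking successive minimum separators.

### Standard tuples

A *tuple* is a finite sequence of disjoint $\varepsilon$-rays. Two tuples *agree on $X$* if corresponding rays have the same first vertex and the same initial segment up to their last vertex in $X$. Write $\mathcal R\sim\mathcal S$ if, for every bounded $X$, some tuple agrees with $\mathcal R$ on $X$ and has the same tails as $\mathcal S$, in the same order. Passing to such a tuple is *linking*.

By [5, Lemma 4.3], every tuple can be linked to some reordering of any other tuple of the same length. The relation $\sim$ is transitive. It is also symmetric, because permutations have finite order. We need two more facts.

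**(R1)** If a ray $U$ avoids all members of a tuple except possibly $R$, and infinitely many disjoint $R$–$U$ paths avoid the other members, then replacing $R$ with $U$ gives an equivalent tuple.

**(R2)** For every tuple $\mathcal R$ there is a bounded $X$ such that every tuple agreeing with $\mathcal R$ on $X$ is equivalent to $\mathcal R$.

The first is clear. For the second, choose $X$ so that it witnesses the inequivalence of all reorderings of $\mathcal R$ that are not equivalent to $\mathcal R$, and link the given tuple back to a reordering of $\mathcal R$.

Halin's grid theorem [9] gives disjoint $\varepsilon$-rays $W_1,W_2,\dots$ such that consecutive ones are joined by infinitely many disjoint paths avoiding the others. A tuple of length $n$ is *standard* if it is equivalent to $(W_1,\dots,W_n)$. Every finite set of disjoint $\varepsilon$-rays has a standard order. By (R1), subsequences of standard tuples are standard.

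A *front* is a pair $(X,\mathcal R)$ where $X$ is bounded and $\mathcal R$ is a standard tuple whose rays meet $X$ exactly in their first vertices. Let $\Phi(d,n)$ be the front formed by tails of $W_1,\dots,W_n$ and the union of $X_d$ with the shortest possible initial segments of these rays.

**Lemma 4.1.** *Let $(X,\mathcal R)$ be a front of length $m$. Given disjoint unbounded connected subgraphs of $\Gamma-X$, there is a tuple with the same first vertices as $\mathcal R$ that otherwise avoids $X$ and meets at most $m$ of these subgraphs.*

*Proof.* For a set $\mathcal H$ of the subgraphs, let $\nu(\mathcal H)$ be the largest number of such rays that avoid all subgraphs outside $\mathcal H$. It suffices to increase $\nu(\mathcal H)$, whenever it is less than $m$, by adding one subgraph.

Let $Y$ be the corresponding minimum separator closest to the first vertices. Some $R\in\mathcal R$ misses $Y$. Let $H$ be the first subgraph outside $\mathcal H$ that $R$ meets. If $\nu(\mathcal H+H)=\nu(\mathcal H)$, then a minimum separator $Y'$ for $\mathcal H+H$ is also one for $\mathcal H$. So it avoids $H$ and is no closer than $Y$. But then following $R$ into $H$ gives an $\varepsilon$-ray that misses $Y'$. ∎

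### Tiles

A *tile* is a graph with two finite sequences of vertices, its *inputs* and *outputs*; repetitions are allowed. Tiles are *composed* by joining the $i$th output of one to the $i$th input of the next by an edge. The tile $T[p,q]$ is $T$ with $p$ isolated vertices added on the left and $q$ on the right, each being both an input and an output.

A tile is *realised* at a front $(X,\mathcal R)$ if $\Gamma-X$ contains a bounded model of it and a standard tuple $\mathcal S$ such that:

- the branch set of the $i$th input is adjacent to the first vertex of $R_i$;
- $S_j$ starts in the branch set of the $j$th output and otherwise avoids the model.

This produces a new front. A tile $T$ is *free* if every $T[p,q]$ is realised at every front of the appropriate length. Freeness is preserved by composition and by minors that respect inputs and outputs.

A *gadget* is a tile with no inputs and with distinct outputs, its *roots*. A gadget $Q$ is *$d$-realised* if $Q[p,q]$ is realised at $\Phi(d,p+q)$ for all $p,q\le d$. A gadget that is $d$-realised for infinitely many $d$ is free. Indeed, link a given front to the rays $W_i$, take $d$ so large that the linking happens inside $X_d$, and extend the input branch sets back along the linked rays.

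**Lemma 4.2.** *Draw a finite graph in a rectangle without crossings, with some half-edges running to the bottom and the top to indicate inputs and outputs. Replace some vertices with free gadgets, attaching their edges to the roots in clockwise order. The resulting tile is free.*

*Proof.* A single vertex with any numbers of inputs and outputs is free: link to the rays $W_i$, leaving enough room in the middle, and join consecutive middle rays. Now redraw so that all edges leave each gadget upwards, and sweep with a horizontal line in general position. This displays our tile as a minor of a composite of tiles $T[p,q]$, where $T$ is a single vertex or a free gadget. ∎

In particular, freeness of a gadget depends only on the cyclic order of its roots. The *cross* is the gadget with roots $1,2,3,4$ and edges $13$ and $24$. It is not free. Otherwise all finite tiles would be free, and by realising a suitable infinite composite one tile at a time we would find a $K^{\aleph_0}$ minor.

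### Ordering rays

The permutations that keep $(W_1,\dots,W_n)$ standard form a group $\Sigma_n$, and these groups are closed under taking patterns. Atkinson and Beals ([3], see [16, Theorem 3.1]) proved that any such sequence of groups eventually consists of the full symmetric groups or has one of the following forms.

**(C)** $\Sigma_n$ is the natural cyclic group, or the natural dihedral group.

**(L)** For fixed $a,b\ge1$, the group $\Sigma_n$ permutes the first $a$ places and the last $b$ places arbitrarily and fixes the rest; or it is this group, with $a=b$, extended by the reversal.

The full symmetric groups would make the cross free, since we could reorder the output rays of two edges drawn side by side. So (C) or (L) holds. Fix $N$ so large that this description holds for all $n\ge N$ and that $N\ge a+b+10$, reading $a=b=1$ in case (C).

**Lemma 4.3.**

1. *Let $\mathcal L,\mathcal R$ be tuples of length at least $N$. Let $\mathcal U$ be a finite set of disjoint rays with $(\mathcal L,U,\mathcal R)$ standard for every $U\in\mathcal U$. Then exactly one order of $\mathcal U$, its* natural order, *makes $(\mathcal L,\mathcal U,\mathcal R)$ standard.*
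2. *Call two members of a standard tuple* adjacent *if infinitely many disjoint paths join them and avoid the other members. A member with at least $N$ members on each side can be adjacent only to its two neighbours.*

*Proof.* (1) Take any standard order of all these rays. After a rotation or reversal, its restriction to $\mathcal L\cup\mathcal R$ is $(\mathcal L,\mathcal R)$. In case (C) we also arrange that the whole order starts with the first ray of $\mathcal L$. In case (L) we must allow for permutations of the first $a$ and last $b$ places.

Comparing with each $(\mathcal L,U,\mathcal R)$ shows that every $U$ lies between $\mathcal L$ and $\mathcal R$. The outer places can then be corrected. The order is unique because only the identity of $\Sigma_n$ fixes the first $N$ and the last $N$ places.

(2) Suppose the members in places $i$ and $j\ge i+2$ are adjacent, one of them being as described. Delete the $j$th ray and move the $i$th onto it by (R1). Comparing with the tuple obtained by deleting the $i$th ray, we see that $\Sigma_{n-1}$ contains the cyclic shift of the places $i,\dots,j-1$. This shift moves a middle place, fixes an extreme place, and preserves the order of all entries but one. None of the listed groups contains such a permutation. ∎

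### Using the well-quasi-order

A gadget with cyclically ordered roots is *rigid* if, for any four roots $u,v,w,x$ in this cyclic order, it has disjoint $u$–$v$ and $w$–$x$ paths but no disjoint $u$–$w$ and $v$–$x$ paths. It is *$d$-exposed* if, whenever we keep at most $d$ of its roots, it is $d$-realised in some linear order that induces their cyclic order.

**Lemma 4.4.** *Suppose $\mathcal Q$ is well-quasi-ordered. For all large $d$, the cross is not $d$-realised, and every $d$-exposed rigid gadget in $\mathcal Q$ is free.*

*Proof.* The first statement holds because the cross is not free. If the second fails, Corollary 2.3 gives counterexamples $Q_1\preccurlyeq Q_2\preccurlyeq\dots$ for values $d_1<d_2<\dots$, with the roots as marked vertices. Each model maps roots injectively to roots.

Among the three pairings of four roots in a rigid gadget, the alternating one is the only one not joined by disjoint paths. So each of our maps preserves or reverses the cyclic order. After passing to a subsequence, all composite maps preserve it. Then $Q_1$ is $d_i$-realised for all large $i$, in one of finitely many rotations. Hence it is free. ∎

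## 5. Finding a plan in a model

Let $G$ be connected and countable. Assume that $\mathcal Q$ is well-quasi-ordered and, if $\mathcal Q$ is the rayless class, that $G$ has finitely many ends. Fix $d\ge4$ as in Lemma 4.4. A *plan* is an infinite sequence of free tiles, each composable with the next.

**Lemma 5.1.** *Let $\mathcal L,\mathcal R$ be tuples of length at least $d+N$, let $F_1,\dots,F_d$ be $\varepsilon$-rays, and let $H$ be a model of $G$, all pairwise disjoint. Let $X$ be a sufficiently large bounded set, and let $H'$ be a non-empty union of unbounded components of $H-X$. Suppose that:*

- *the $F_i$ and the $\varepsilon$-rays in $H'$ are all equivalent in $\Gamma-\mathcal L-\mathcal R$;*
- *$(\mathcal L,F_1,U,\mathcal R)$ is standard for every $\varepsilon$-ray $U\subseteq H'$, or $(\mathcal L,U,F_1,\mathcal R)$ is standard for every such $U$.*

*Then there are a bounded subgraph $H_0\subseteq H'$ containing all vertices of $H'$ that are adjacent in $H$ to $X$, a naturally ordered tuple $\mathcal U$ in $H'$ meeting $H_0$ exactly in its first vertices, and a plan with the following property. The composite of $H_0$, with these vertices as outputs, and the plan can be contracted to a graph obtained from $H'$ by contracting edges inside branch sets of $H$, without identifying vertices of $H_0$.*

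The proof cuts $H'$ into exposed pieces that fit together in the plane.

### Step 1: Rings

Choose $X$ so large that, for all $p,q\le d$, it contains the set of the front $\Phi(d,p+q)$ and the finite parts of a linking from this front to $p$ rays of $\mathcal L$ and $q$ rays of $\mathcal R$.

In the rayless case, call an end $\omega$ of $G$ *trapped* if the branch sets of some $C(S,\omega)$, with $S$ finite, have bounded union. Let $X$ contain one such union for each trapped end. Replace the $F_i$ with tails that avoid $X$.

Choose disjoint finite connected subgraphs of $\Gamma-X-\mathcal L-\mathcal R$, the *rings*, each meeting every $F_i$. We require that every bounded set is avoided by almost all rings, and is separated from $\varepsilon$ in $H'$ by almost all rings. This is possible because the vertices of a minimal separator start $\varepsilon$-rays on its far side, and these rays are equivalent in $\Gamma-\mathcal L-\mathcal R$.

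Let $\Delta$ be the union of $H'$, the $F_i$ and the rings. It is connected, and all its $\varepsilon$-rays are equivalent in $\Delta$. By (R1) and Lemma 4.3, finite sets of disjoint $\varepsilon$-rays in $\Delta$ have a natural order, which linking within $\Delta$ preserves. The choice of $X$ gives:

**(1)** A bounded subgraph of $\Delta$ is $d$-realised if its roots are the first vertices of a naturally ordered tuple in $\Delta$ that otherwise avoids it.

Since the cross is not $d$-realised, it follows that:

**(2)** If $(U_1,U_2,U_3,U_4)$ is naturally ordered in $\Delta$, then no two disjoint connected subgraphs of $\Delta$ contain $U_1\cup U_3$ and $U_2\cup U_4$ respectively.

### Step 2: A drawing

Let $D\subseteq V(\Delta)$ be maximal such that each component of $\Delta[D]$ is bounded and has at most three neighbours. Zorn's lemma applies. Indeed, an increasing union of such components has at most three neighbours. If it were unbounded, it would contain tails of $F_1,\dots,F_4$. Then one bounded member would meet all four rays, and so have four neighbours.

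Form $M$ from $\Delta-D$ by making the neighbourhood of each component of $\Delta[D]$ complete. Paths and $\varepsilon$-rays in $\Delta$ project to $M$. Disjoint connected subgraphs of $M$ lift to disjoint connected subgraphs of $\Delta$, since no two of them use edges of the same triangle. By the maximality of $D$, no three vertices separate a further vertex of $M$ from $\varepsilon$. In particular, deleting three vertices leaves $M$ connected.

We use the following form of the Two Paths Theorem [17]. If a finite graph $J$ with a cyclically ordered vertex set $S$ has no two disjoint $S$-paths with alternating ends, then there is $D'\subseteq V(J)\smallsetminus S$ such that $J-D'$ is planar and every component of $J[D']$ has at most three neighbours.

Given a finite subgraph of $M$, let $S$ be a minimum set separating it and its neighbours from $\varepsilon$. There are $|S|$ disjoint rays from $S$ on the far side. Order $S$ by the natural order of their lifts. Extend the given subgraph to a finite graph $J$ on the near side that contains $S$ and a 4-fan to $S$ from each given vertex. By (2) the theorem applies, and the fans keep the given vertices out of $D'$. So all finite subgraphs of $M$ are planar, and hence so is $M$. Every triangle of $M$ has an empty side.

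We divide $H'$ into *atoms*. Each edge of $H'-D$ is an atom. So is each component of $H'\cap\Delta[D]$ together with its edges in $H'$ to $M$, except that components with the same three neighbours form a single atom. The vertices of an atom that lie in $M$ are its *nodes*. They form a clique of size at most three in $M$. Any two of them are joined in the atom by a path that avoids the third.

Add to $M$ one new vertex for each atom, joined to its nodes. The resulting graph $M^+$ is planar. Fix a drawing of it. After a reflection if necessary, we have:

**(3)** Let $T\subseteq M^+$ be a finite tree. Let $\mathcal U$ be a naturally ordered tuple in $\Delta$ whose projections avoid $T$ and whose first vertices are each joined to $T$ by a chosen edge. Then these edges leave $T$ in clockwise order.

It suffices to compare two triples. Link the first to the second in $\Delta$, beyond both trees. This preserves the natural order. Further out, join the three common tails by a finite connected subgraph of $M$. Both trees are now joined to this subgraph by three disjoint paths ending in the same three edges. So the two triples have the same orientation.

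### Step 3: Caps

We now work with sets $A$ of atoms. Let $\partial A$ be the set of nodes that lie both in an atom of $A$ and in an atom outside $A$. The *order* $\|A\|=|\partial A|$ is symmetric and submodular. A *path in $A$* is a path of $M$ each of whose edges joins two nodes of an atom in $A$. Disjoint such paths lift to the atoms of $A$.

A *hull* of a bounded set $Z$ of atoms is a bounded superset of least order. A set that is its own hull is *linked*. By Menger's theorem, the vertices of $\partial A$ for a linked set $A$ start disjoint $\varepsilon$-rays in $H'$ that otherwise avoid $A$. If $A$ is a hull of a set $Z$ of finite order, then $\partial A$ is also joined to $Z$ by $\|A\|$ disjoint paths in $A$.

A *point* is a non-principal ultrafilter on the atoms that contains a bounded set. A *cap* for a point $\delta$ is a bounded member of $\delta$ of least order. Caps are linked. Submodularity and symmetry give the following, for a cap $A$ for $\delta$ and a linked set $B$.

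**(4)** If $B\in\delta$, then $A\cap B$ is a cap for $\delta$ and $\|A\cup B\|=\|B\|$.

**(5)** If $B\notin\delta$ and $\|B\smallsetminus A\|\ge\|B\|$, then $A\smallsetminus B$ is a cap for $\delta$ and $\|B\smallsetminus A\|=\|B\|$.

**Claim A.** *There are disjoint sets of atoms, called* clusters, *each the union of a sequence $A_1\subseteq A_2\subseteq\dots$ of caps for points $\delta_1,\delta_2,\dots$, such that:*

1. *every bounded set is covered, up to finitely many atoms, by finitely many of these caps;*
2. *in an unbounded cluster, each bounded set belongs to only finitely many $\delta_i$.*

*Proof.* Choose linked sets $E_1\subseteq E_2\subseteq\dots$ such that every bounded set lies in one of them. Call a cap for $\delta$ *tame* if it lies in the first $E_r$ that belongs to $\delta$. By (4) every point has a tame cap. By compactness there is a sequence of tame caps such that every point contains one of them.

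We process this sequence while keeping a finite family of disjoint tame caps, each with a designated point. Let $C$, with point $\delta$, be the next cap.

- If some member $B$ belongs to $\delta$, replace $C$ with $C\cup B$ and give it the point of $B$.
- For each other member $B$, replace $C$ with $C\cup B$ if $C$ belongs to the point of $B$, and with $C\smallsetminus B$ if not.

By (4) and (5), $C$ remains a cap, and it remains tame. It now contains or avoids each member. Add it to the family and discard the members it contains.

The clusters are the unions along the resulting increasing sequences. Every point contains one of their caps, which gives the first property. Tameness gives the second. ∎

So a bounded set meets only finitely many clusters, and meets each of them within one of its caps. In particular, a bounded cluster is a cap.

For a finite set $Y$ of nodes, the *bridges* of $Y$ in $A$ are the classes of atoms of $A$ that are connected through nodes outside $Y$. The *feet* of a bridge are its nodes in $Y$. By planarity, only finitely many bridges have three or more feet.

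Call $A$ *$Z$-grounded* if any set of at most $d$ vertices of $\partial A$ is joined to nodes of $Z$ by disjoint paths in $A$, one from each vertex, that contain no further vertex of $\partial A$.

**Claim B.** *For each cluster there is a bounded $Z$ such that almost all its caps $A_i$ are $Z$-grounded.*

*Proof.* The orders $\|A_i\|$ do not decrease. If they are constant from $i=m$ onwards, every later $A_i$ is a hull of $A_m$, and we take $Z=A_m$.

Otherwise take $Z=A_m$ with $\|A_m\|>2d$. Suppose the condition fails for some $i\ge m$ and $U\subseteq\partial A_i$. By Menger's theorem, a set $Y$ with $|Y|<|U|$ separates $U$ from $Z$ in $A_i$ after deleting $\partial A_i\smallsetminus U$.

Consider the bridges of $Y\cup\partial A_i$ in $A_i$, grouped by their sets of feet. A group with at most two feet has order at most two, so it belongs to neither $\delta_i$ nor $\delta_m$. Hence there are bridges $C\in\delta_i$ and $C'\in\delta_m$. They have at least $\|A_i\|$ and $\|A_m\|$ feet respectively.

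So at most $|Y\smallsetminus\partial A_i|$ vertices of $\partial A_i$ are not feet of $C$. In particular, some vertex of $U\smallsetminus Y$ is a foot of $C$. Since $C'$ contains infinitely many atoms of $Z$, the choice of $Y$ gives $C\ne C'$.

The two bridges have at least $\|A_m\|-2|Y|\ge3$ common feet in $\partial A_i$. These feet start disjoint $\varepsilon$-rays outside $A_i$, which can be joined far out. This gives a $K_{3,3}$ minor in $M^+$, a contradiction. ∎

Call a bounded set $Q$ of atoms *accessible* if any set of at most $d$ vertices of $\partial Q$ starts disjoint $\varepsilon$-rays in $\Delta$ that otherwise avoid the atoms of $Q$.

Linked sets are accessible. So are single atoms. For an edge, link its ends to $\varepsilon$ in $M$. For any other atom, do the same with all the at most three neighbours of the components of $\Delta[D]$ that it meets. These rays use no edge between their first vertices, so their lifts avoid those components.

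**Claim C.** *For each bounded $Z$ there is a bounded vertex set $X_Z$ with the following property. If $A\subseteq A'$, where $A$ is $Z$-grounded, $A'$ is linked, and the atoms of $A'\smallsetminus A$ avoid $X_Z$, then $A'\smallsetminus A$ is accessible.*

*Proof.* Take $d$ rings that each separate $Z$ from $\varepsilon$ in $H'$. Let $X_Z$ contain these rings and everything that can be reached from $Z$ in $H'$ while avoiding one of them.

Let $U\subseteq\partial(A'\smallsetminus A)$ with $|U|\le d$. From $U\cap\partial A'$ take disjoint $\varepsilon$-rays outside $A'$. The other vertices of $U$ lie in $\partial A$; from them take disjoint paths in $A$ to $Z$. The lifts of all these are disjoint, and they meet $A'\smallsetminus A$ only in $U$. Each of the paths meets all $d$ rings.

A set of fewer than $|U|$ vertices misses one of these rays or paths, one of the rings, and one of the $F_i$. So it does not separate $U$ from $\varepsilon$, even after deleting all other vertices of $A'\smallsetminus A$. Now apply Menger's theorem. ∎

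### Step 4: Pieces

Let $T_0\subseteq M^+$ be a bounded connected subgraph that contains the first vertex of the projection of $F_1$. Let it also contain the new vertices and the nodes of all atoms that have a vertex adjacent in $H$ to $X$. Let $Z_0$ be a bounded set of finite order containing all atoms with a node in $T_0$.

Call the finitely many clusters that meet $Z_0$ *special*. Let $Z_j$ be the union of $Z_0$ with their $j$th caps. By Claim B there is a bounded $Z\supseteq Z_0$ such that these caps are $Z$-grounded for all large $j$. Then every hull of $Z_j$ is $Z$-grounded too: follow disjoint paths from its boundary until they first meet $Z_j$, and continue inside the disjoint caps where necessary.

By submodularity, $Z_j$ has a smallest hull, and these hulls increase with $j$. By (5) and Claim A, they avoid all unbounded clusters that are not special. If such a hull meets a bounded non-special cluster, then by (5) it belongs to that cluster's point, so by (4) we may add the cluster and still have a hull. Let $P_j$ be the hull obtained by adding all such clusters.

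The sets $P_j$ increase, and their union contains or avoids each cluster. Every bounded set meets this union within some $P_j$. Fix a large $j_0$ and partition the atoms into the following sets:

- $P_{j_0}$ and the differences $P_{j+1}\smallsetminus P_j$ for $j\ge j_0$;
- each remaining bounded cluster;
- for each remaining unbounded cluster, one late cap and all subsequent differences of its caps;
- the remaining single atoms.

By Claims B and C, all these sets are accessible if $j_0$ and the late caps are chosen late enough. Every bounded set meets only finitely many of them.

Let $H_0$ be the union of those bridges of $\partial P_{j_0}$ in $P_{j_0}$ that meet $T_0$. It contains all vertices of $H'$ adjacent in $H$ to $X$. As $P_{j_0}$ is linked, $\partial H_0$ starts disjoint $\varepsilon$-rays in $H'$ that otherwise avoid $H_0$. Let $\mathcal U$ be these rays in natural order.

Call the rest of $P_{j_0}$ and all other sets of the partition *pieces*. The *roots* of a piece $Q$ are the vertices of $\partial Q$. We refine the pieces by two operations.

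First, split a piece into the bridges of its roots, keeping together those that have the same set of at most two feet. This gives finitely many accessible pieces.

Second, suppose a piece is a single bridge in which one node $x$ separates two roots from two others. Then $x$ is not a root. Split the piece at $x$ into two pieces, each of which has fewer roots. Both are accessible, because $x$ can be joined through the other piece to one of the old roots.

By induction on the number of roots, this process ends after finitely many steps in each original piece.

### Step 5: The pieces are free

For each piece $Q$ choose a finite tree $T_Q\subseteq M^+$ inside one of its bridges, avoiding the roots, together with an edge to each root. Order the roots clockwise around $T_Q$. By accessibility, (1) and (3), the union of the atoms of $Q$ is a $d$-exposed gadget.

It is also rigid. Let $u,v,w,x$ be roots in this cyclic order. By (2), there are no disjoint $u$–$w$ and $v$–$x$ paths in $Q$. No single node separates $\{u,x\}$ from $\{v,w\}$. So Menger's theorem gives disjoint $u$–$v$ and $x$–$w$ paths.

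If $\mathcal Q$ is the class of all connected countable graphs, Lemma 4.4 now shows that $Q^\circ:=Q$ is free.

In the rayless case, choose a finite vertex set containing the roots and paths that witness rigidity. Contract a maximal forest of edges inside branch sets in which no component contains two vertices of this set. The result $Q^\circ$ is still rigid and $d$-exposed, and each branch set leaves only finitely many vertices in it.

A ray in $Q^\circ$ would thus give a ray $R$ in $G$ whose branch sets meet $Q$. Let $S$ consist of the vertices of $G$ whose branch sets contain a root of $Q$. The component of $G-S$ containing a tail of $R$ has all its branch sets in $Q$. So the end of $R$ is trapped, and the branch sets of a tail of $R$ lie in $X$. This contradicts $Q\subseteq H'$. Hence $Q^\circ$ is rayless, and it is free by Lemma 4.4.

### Step 6: The plan

The union of $T_0$ and the bridges forming $H_0$, without their feet, is connected in $M^+$. In it choose a finite tree with an edge to each vertex of $\partial H_0$, containing the first vertex of the projection of $F_1$. Add an initial segment of this projection, so that the remaining tail $F$ avoids the result. Let $T$ be a spanning tree of what we have obtained.

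The trees $T$ and $T_Q$, their chosen edges to the roots, and $F$ form a connected locally finite subgraph of $M^+$ that meets every bounded set finitely. Add further and further out finite paths of $M^+$ to make it one-ended. Then contract each of the trees to a vertex, and call the resulting plane graph $J$.

Choose finite connected vertex sets $\{T\}=B_0\subseteq B_1\subseteq\dots$ exhausting $J$. For $n\ge1$ we require that $B_n$ contains all neighbours of $B_{n-1}$, has a connected complement, and meets $F$ in an initial segment.

Contracting $B_n$ and the complement of $B_{n+1}$ draws $B_{n+1}\smallsetminus B_n$ in an annulus. Cutting along $F$ gives a rectangle. Keep only the vertices $T_Q$, the roots and the chosen edges, and replace each $T_Q$ with $Q^\circ$. By Lemma 4.2 this is a free tile.

The edges leaving $B_n$ appear in the same order on the top of one rectangle and the bottom of the next, since contracting both sides gives a plane graph with two vertices. By (3) and the hypothesis on $F_1$, the inputs of the first tile appear in the order of $\mathcal U$. So these tiles form a plan. Contracting the chosen edges in its composite with $H_0$ gives $H'$ with each $Q$ replaced by $Q^\circ$. This proves Lemma 5.1. ∎

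## 6. Proof of Theorems 1 and 2

**Lemma 6.1.** *Suppose $\mathcal Q$ is well-quasi-ordered. Let $G$ be connected and countable, with finitely many ends if $\mathcal Q$ is the rayless class. Then $G$ is ubiquitous.*

*Proof.* Suppose $\Gamma$ contains arbitrarily many disjoint models of $G$ but not infinitely many. We may assume that $\Gamma$ is countable. It has no $K^{\aleph_0}$ minor.

Let $Y_n$ consist of the first $n$ vertices of $\Gamma$. Only finitely many components of $\Gamma-Y_n$ contain a model. So there are nested components $C_n$ of $\Gamma-Y_n$, each containing arbitrarily many disjoint models. They define an end $\varepsilon$. Only finitely many vertices dominate it, and we delete them.

If every $C_n$ contained a bounded model, we could choose infinitely many disjoint models greedily. So all models outside some bounded set are unbounded. They contain $\varepsilon$-rays, so $\varepsilon$ contains infinitely many disjoint rays [12]. Sections 4 and 5 now apply.

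We construct a sequence of fronts. At each stage, the bounded set of the front contains initial parts of finitely many models, and the tuple is divided into consecutive *bundles*, each with its own plan. We can advance every bundle by one tile, since the tiles are free. It remains to show that we can also add a new model. Alternating these two steps then yields infinitely many disjoint $G$ minors, a contradiction.

So let $(X_0,\mathcal S)$ be a front of length $k$, possibly zero. Put $r=2d+N$, and let $m$ be an even number much larger than $k$ and $r$.

*Bypassing a model.* Choose a block of $k$ consecutive indices in the middle of each half of $\{1,\dots,m\}$. Link $\mathcal S$ beyond $X_0$ to the rays $W_i$ of either block. Choose a front $(X',\mathcal W)$, with $\mathcal W$ consisting of tails of $W_1,\dots,W_m$, such that $X'$ contains $X_0$ and the finite parts of both linkings. By (R2) we may assume that every tuple that starts where $\mathcal W$ does and otherwise avoids $X'$ is standard.

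Take $m+2r+1$ disjoint unbounded models outside $X'$. By Lemma 4.1, some such tuple $(O_1,\dots,O_m)$ avoids $2r+1$ of them. For each of these models take a shortest path in $\Gamma-X'$ from it to the tuple, ending on $O_p$ say. Then replacing $O_p$ with any $\varepsilon$-ray of that model gives a standard tuple.

Exchanging left and right in what follows if necessary, we have $p\le m/2$ for $r+1$ of the models. For every $\varepsilon$-ray $U$ in these, $(U,O_{m/2+1},\dots,O_m)$ is standard.

*Rays on both sides.* We claim that one of these models $H$ is avoided by tuples $\mathcal L^+$ and $\mathcal R^+$ such that $(\mathcal L^+,U,\mathcal R^+)$ is standard for every $\varepsilon$-ray $U\subseteq H$. Here $\mathcal L^+$ has length $r$, and $\mathcal R^+$ is an interval of the $O_i$ that contains the second block and at least $r$ rays before it.

In case (C), take any of the models and rotate the last $r$ rays to the front.

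In case (L), let $\mathcal R^+$ be $(O_{m/2+1},\dots,O_m)$ without its first $N$ and last $N$ rays. Let $\mathcal V$ be a finite set of disjoint $\varepsilon$-rays in our $r+1$ models. Take a standard order of $\mathcal V$ together with $O_{m/2+1},\dots,O_m$, reversed if necessary so that the middle $O_i$ increase. Comparing with the tuples $(U,O_{m/2+1},\dots,O_m)$ shows that $(\mathcal V,\mathcal R^+)$ is standard for some order of $\mathcal V$. This order is unique up to permuting its first $a$ places.

Say that a ray $U$ in one model is *covered* by $r$ rays, one from each of the other models, if $U$ comes last in this order of the $r+1$ rays. Some model $H$ has all its $\varepsilon$-rays covered, since otherwise we could order one uncovered ray from each model.

By (R2), rays that cover $U$ also cover all $\varepsilon$-rays with a tail in the same component of $H-X_n$ as $U$, for some $n$. Each $H-X_n$ has finitely many unbounded components. By König's lemma, finitely many rays therefore suffice to cover all $\varepsilon$-rays of $H$. By (R1) we may identify those that are equivalent within their model. After passing to tails they form a set $\mathcal F$ of disjoint rays.

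For every $\varepsilon$-ray $U\subseteq H$, at least $r$ rays precede $U$ in the order of $\mathcal F\cup\{U\}$. So the first $r$ rays in the order of $\mathcal F$ serve as $\mathcal L^+$. This proves the claim.

*Adding the model.* Call the last $d$ rays of $\mathcal L^+$ and the first $d$ rays of $\mathcal R^+$ *inner*. Let $\mathcal L$ and $\mathcal R$ be what remains of these tuples.

Let $U\subseteq H$ be an $\varepsilon$-ray. The adjacency graph of $(\mathcal L^+,U,\mathcal R^+)$ is connected. By Lemma 4.3, a path in it from $U$ to $\mathcal L\cup\mathcal R$ passes through all inner rays on one side. So $U$ is equivalent in $\Gamma-\mathcal L-\mathcal R$ to all these $d$ rays.

Hence, for large bounded $X$, the unbounded components of $H-X$ form one or two graphs $H'$ as in Lemma 5.1. If there are two, they belong to different ends of $\Gamma-\mathcal L-\mathcal R$. Apply the lemma to each.

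In the case of two graphs, the two resulting tuples do not interleave in the natural order of their union. Indeed, any two rays of one are joined by infinitely many disjoint paths that avoid $\mathcal L$, $\mathcal R$ and a given ray of the other. By (R1) they lie on the same side of that ray.

Reroute $\mathcal S$ through $X'$ and along the second block of the $O_i$. This block is part of $\mathcal R$, so the new bundles followed by the rerouted $\mathcal S$ form a standard tuple. Add to $X_0$ the graphs $H_0$ and the bounded part of $H$ outside the graphs $H'$. We have a new front, and executing the new plans will complete a new $G$ minor. ∎

*Proof of Theorem 1.* Statement (1) implies (2) by Theorem 2.1 and Lemma 6.1, and (2) implies (3). If (1) fails, then Theorem 2.1 and Corollary 2.3 give an infinite antichain of connected countable rayless graphs. The graph provided by Lemma 3.2 is a ray with rayless graphs attached, so it has one end. Thus (3) fails. ∎

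*Proof of Theorem 2.* Apply Lemma 6.1, Corollary 2.3 and Lemma 3.2 to the class of all connected countable graphs. ∎

## 7. Proof of Theorem 3

Form $G$ by joining a vertex $x$ of a $K^5$ to a vertex of a $K_{3,3}$ and attaching two rays at $x$.

Draw a subcubic wall in $[0,1]\times[0,\infty)$ whose width tends to infinity, with its left and right boundary rays on the two sides of the strip. It has infinitely many disjoint rows from left to right. Above any height it has arbitrarily many disjoint rays that meet the left side exactly in their first vertices. Form $\Gamma$ as follows.

- Join a new $K^5$ by a bridge to the left end of each row.
- Subdivide the right side just above each row, and join a new $K_{3,3}$ by a bridge to the subdividing vertex.
- Replace the $h$th edge of the left side with $h$ paths of length two.

Given $n$, take $n$ high rows, each with its $K^5$ and $K_{3,3}$. Extend the $n$ branch sets for $x$ up the left side, along edge-disjoint paths, past all these rows. From each of them send one ray further up the left side, using further edge-disjoint paths, and send another into the wall. Choose these last $n$ rays disjoint and above the $n$ rows. This gives $n$ edge-disjoint models of $G$.

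Now suppose there are infinitely many edge-disjoint models. Since the rest of $\Gamma$ is planar, each model contains a path from an attached $K^5$ to an attached $K_{3,3}$. This path crosses the strip.

The first model contains two disjoint rays. By planarity, only one of them can meet the left side infinitely often. So the other has a tail $R$ all of whose vertices have degree at most three in $\Gamma$.

As $\Gamma$ is locally finite, almost all our models avoid any given finite vertex set. Hence the crossing path of some other model stays above the first vertex of $R$, and must meet $R$. The two have a common inner vertex of degree at most three, so they share an edge. This contradiction completes the proof. ∎
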